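# Cluster scattering diagrams of finite mutation type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reading and Stella constructed the cluster scattering diagram in acyclic affine type and proved that the scattering fan equals the mutation fan in affine type. We determine all exchange matrices for which the two fans coincide, proving Reading's conjecture. We also determine the scattering terms and the local structure of the diagram in every finite mutation type. Up to positive powers, exactly one term occurs that does not occur in affine type. It gives a negative answer to a question of Reading and Stella.

## 1. Introduction

Let $B$ be an $n\times n$ skew-symmetrizable integer matrix. We write $\mathfrak D(B)$ for its transposed cluster scattering diagram, $\operatorname{ScatFan}^T(B)$ for the fan it cuts out, and $\mathcal F_{B^T}$ for the mutation fan.

Call $B$ **tame** if $|b'_{ij}b'_{ji}|\le4$ for all $i,j$ and all $B'$ mutation-equivalent to $B$. For $n=2$ this means finite or affine type. For indecomposable $B$ with $n\ne2$ it means finite mutation type [FST2, Thm. 2.8].

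### Previous results

Reading proved that $\operatorname{ScatFan}^T(B)$ always refines $\mathcal F_{B^T}$, and conjectured that equality characterizes the tame cases just listed [R2, Thm. 4.10, Conj. 4.11]. The conjecture was known in rank 2 and in finite type. Reading and Stella proved it in affine type [RS, Thm. 2.10]; see also their sequel [RS2]. I know of no further cases in the literature. The converse direction for $n\geq3$ is stated in [RS] only as an expectation.

The diagram itself was constructed in acyclic finite type in [R3] and in acyclic affine type in [RS, Thms. 2.2–2.6]. There, each hyperplane carries at most one wall, with term $1+z$, $(1-z)^{-2}$ or $(1+z)(1-z)^{-2}$. For quivers there is also a Hall-algebra approach [Br].

The $\mathbf g$-vector fan was known to be dense, or dense in a half-space, in affine type [RSp], for surfaces and orbifolds [Y1, Y2], and for all tame connected quivers except $X_6$ and $X_7$ [PY]. Those two cases are conjectured in [PY].

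### New results

**Theorem A.** *For any exchange matrix $B$, the fans $\operatorname{ScatFan}^T(B)$ and $\mathcal F_{B^T}$ coincide if and only if $B$ is tame.*

This proves both directions of Reading's conjecture. The conjecture has to be read block by block, since a wild $2\times2$ block plus a zero block is mutation-finite.

**Theorem B.** *Let $B$ be tame. At a general point of any wall of $\mathfrak D(B)$, the scattering term is a positive integer power of one of*
$$1+z,\qquad \frac1{(1-z)^2},\qquad\frac{1+z}{(1-z)^2},\qquad\frac1{(1+z)(1-z)^2},$$
*where $z$ is a monomial in the $\hat y_i$. The diagram is generated from its initial walls by six local rules, of types $A_2,B_2,G_2,A_1^{(1)},A_2^{(2)},A_2^{(1)}$, stated in Theorem 6.1.*

For surfaces, this list matches what one expects from the Donaldson–Thomas invariants computed in [BS], which we do not use. Unlike [RS], we do not describe one wall per hyperplane by inequalities. No such description exists in this generality:

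**Theorem C.** *For the torus with one boundary component and one marked point, a single hyperplane carries both the term $1+z$ and the term $(1+z)^{-2}(1-z)^{-4}$. So [RS, Question 2.7] has a negative answer, even for marked surfaces.*

Let $A(B)$ be the closure of the union of the $\mathbf g$-vector cones. The proofs need the following completion of the density results.

**Theorem D.** *Let $B$ be tame and indecomposable. If $B$ is of type $X_7$, or comes from a surface or orbifold with no boundary and one puncture, then $A(B)$ is a rational closed half-space. Otherwise it is the whole space.*

The cases not covered by the references above are $X_6$, $X_7$ and four non-skew-symmetric types. I recall an announcement by G. Muller concerning $X_6$ and $X_7$ but have no reference for it, so I prove those two cases without claiming priority.

## 2. Conventions and quoted results

We follow [RS]. Choose $d_i>0$ with $d_i^{-1}\in\mathbb Z$ and $d_ib_{ij}=-d_jb_{ji}$. The space $V$ has bases $\alpha_i$ and $\alpha_i^\vee=d_i^{-1}\alpha_i$, spanning lattices $Q$ and $Q^\vee$. Let $Q^+$ be the set of nonzero nonnegative vectors of $Q$, graded by the sum of coordinates. For primitive $\beta\in Q^+$, let $\beta^\vee$ be the primitive vector of $Q^\vee$ on the same ray.

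The skew form $\omega$ is given by $\omega(\alpha_i^\vee,\alpha_j)=b_{ij}$. The basis $\rho_i$ of $V^*$ is dual to $\alpha_i^\vee$. We write $\theta=\sum\theta_i\rho_i$, and $D$ denotes the nonnegative orthant of $V^*$.

A wall is a closed rational polyhedral cone $\mathfrak d\subseteq\beta^\perp$ of dimension $n-1$, with a series $f$ in $\hat y^\beta=y^\beta\mathbf x^{\omega(\cdot,\beta)}$. Crossing it acts by $\mathbf x^\lambda\mapsto\mathbf x^\lambda f^{\pm\langle\lambda,\beta^\vee\rangle}$. These automorphisms are exponentials in the completed Lie algebra with basis $E_\gamma$ ($\gamma\in Q^+$) and bracket
$$[E_\gamma,E_{\gamma'}]=\omega(\gamma,\gamma')E_{\gamma+\gamma'}.$$
The wall is *outgoing* if $\omega(\cdot,\beta)\notin\mathfrak d$. Up to equivalence, $\mathfrak D(B)$ is the unique consistent diagram formed by the walls $(\alpha_i^\perp,1+\hat y_i)$ and outgoing walls.

A point $x\in\beta^\perp$ is *general* if it lies in no other rational hyperplane. Its *scattering term* $f_x$ is the product of the series on the walls containing it.

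The mutation map $\eta_k:V^*\to V^*$ negates $\theta_k$, and for $i\neq k$ sends
$$\theta_i\mapsto\theta_i+[b_{ik}]_+[\theta_k]_+-[-b_{ik}]_+[-\theta_k]_+ .$$
It has two unimodular linear pieces. A sequence $t$ of indices gives a matrix $B_t$ and a composite map $\eta_t$. For an invertible linear map $L$ of $V^*$, define $L^\dagger$ on $V$ by $\langle L\theta,L^\dagger\gamma\rangle=\langle\theta,\gamma\rangle$.

Two points lie in the same **sign class** if their images under every $\eta_t$ have the same sign vector in $\{+,0,-\}^n$. Sign classes are convex. Their closures and the faces of these form the complete fan $\mathcal F_{B^T}$ [R1].

We use the following facts from [GHKK], translated into these conventions in [R2, R3].

**(S1) Positivity** [GHKK, Thm. 1.13]. We may take every wall to have series $(1+\hat y^\gamma)^c$, with $\gamma\in Q^+$ and $c$ a positive integer. Let $W_\gamma$ be the union of the finitely many walls with exponent $\gamma$. At a general point,
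$$f_x=\prod_\gamma(1+\hat y^\gamma)^{c_\gamma(x)}$$
with unique integers $c_\gamma(x)\geq0$. We call these powers the *factors* of $f_x$. The set $W_\gamma$ is the closure of the set of general points with $c_\gamma(x)>0$.

This representative has minimal support, and its *ramparts* are the sets $\bigcup_kW_{k\beta}$. Two points are equivalent if they are joined by a path along which the set of ramparts containing the point is constant. The closures of the classes and their faces form the complete fan $\operatorname{ScatFan}^T(B)$. Each class contains the relative interior of its closure [R2].

**(S2) Mutation** [GHKK, Thm. 1.24]. Suppose $x_k\ne0$, and let $L$ be the piece of $\eta_k$ at $x$. Then $x\in W_\gamma(B)$ if and only if $Lx\in W_{L^\dagger\gamma}(\mu_kB)$, with the same multiplicities. In that case $L^\dagger\gamma\in Q^+$. The map $\eta_t$ carries each of the two fans for $B$ to the corresponding fan for $B_t$ [R1, Prop. 7.3; R2, Cor. 4.4].

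**(S3) Chambers** [GHKK, §§2, 5]. The $\mathbf g$-vector cones, or *chambers*, are the simplicial cones $\sigma_t=\eta_t^{-1}(D)$, spanned by the integer vectors $g_{i;t}=\eta_t^{-1}(\rho_i)$. Their interiors meet no wall, and their facets are covered by walls. In particular, each lies in an orthant. Mutation maps carry chambers linearly to chambers, and $\mathbf g$-vectors to $\mathbf g$-vectors.

**(S4) Restriction and antipode.** Let $B_J$ be a principal submatrix and $\pi_J$ the coordinate projection. If $\gamma$ is supported on $J$, then $W_\gamma(B)=\pi_J^{-1}W_\gamma(B_J)$, with the same multiplicities. For block-diagonal $B$, all walls come from the blocks in this way. Also $W_\gamma(-B)=-W_\gamma(B)$, and the sign classes of $-B$ are the negatives of those of $B$. The statements on walls follow from uniqueness; compare [Mu].

**(S5) Cluster variables** [GHKK, §§3–5]. The path-ordered product from $\sigma_t$ to $D$ sends $\mathbf x^{g_{i;t}}$ to $\mathbf x^{g_{i;t}}F_{i;t}(\hat y)$. The $F$-polynomial $F_{i;t}$ has nonnegative coefficients and constant term 1. Broken lines have positive coefficients. A broken line with integral initial exponent in $\sigma_t$ and generic endpoint in $\operatorname{int}\sigma_t$ cannot bend [GHKK, Cor. 3.9].

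Let $\Delta^+$ be the set of chambers of $B$, and $\Delta^-$ the set of negatives of the chambers of $-B$. Put $A=A(B)$ and $A^-=-A(-B)$. Each family consists of cones with wall-free interior bounded by walls of $\mathfrak D(B)$. Each is connected and closed under crossing facets. Hence
$$\text{either }\Delta^+=\Delta^-,\text{ or }A\text{ and }A^-\text{ have disjoint interiors.}\tag{1}$$

## 3. Four lemmas valid for every exchange matrix

Put $\Sigma_r=\{\gamma:r\in W_\gamma\}$.

**Lemma 3.1.** *Let $\gamma\in\Sigma_r$.*

1. *If $\gamma$ is not a sum of two or more elements of $\Sigma_r$, repetitions allowed, then $W_\gamma$ contains a neighborhood of $r$ in $\gamma^\perp$.*
2. *If $v\in V^*$ is orthogonal to $\Sigma_r$, then $r+sv\in W_\gamma$ for all small $|s|$.*

*Proof.* Work modulo degrees greater than $\deg\gamma$. Take a ball about $r$ in which all remaining walls contain $r$. Let $x,x'$ be general points of $\gamma^\perp$ in this ball.

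(1) Take a generic loop in the ball that crosses $\gamma^\perp$ only at $x$ and $x'$. Consider the coefficient of $E_\gamma$ in the logarithm of its path-ordered product. By hypothesis, neither commutators nor multiples of smaller exponents contribute. So the coefficient is a nonzero multiple of $c_\gamma(x)-c_\gamma(x')$. By consistency, $c_\gamma$ is constant near $r$.

(2) Take $x'=x+sv$, and a thin rectangle whose short sides cross $\gamma^\perp$ at $x$ and $x'$. Its long sides are parallel to all walls in the ball and cross none. Thus $c_\gamma(x)=c_\gamma(x')$. Now let $x\to r$ within $W_\gamma$, keeping $x$ and $x+sv$ general. ∎

**Lemma 3.2.** *Consider a family of chambers all containing a point $r$, and let $R$ be the interior of the convex hull of their union. If $W_\gamma$ meets $R$, then $\langle r,\gamma\rangle=0$.*

*Proof.* Let $\gamma$ be a counterexample of least degree. At any $y\in W_\gamma\cap R$, all elements of $\Sigma_y$ of smaller degree are orthogonal to $r$. So Lemma 3.1(1) applies at $y$. Therefore $W_\gamma\cap R$ is open and closed in the convex set $\gamma^\perp\cap R$, and equals it.

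Since $\gamma$ takes both signs on $R$, some chamber of the family has a point where $\gamma$ has sign opposite to $\langle r,\gamma\rangle$. This chamber contains $r$, so $\gamma^\perp$ meets its interior, which lies in $R$. This contradicts (S3). ∎

**Lemma 3.3.** *The map $\eta_t$ is linear on $\sigma_t-D=\{g-d:g\in\sigma_t,\ d\in D\}$.*

*Proof.* Let $h_i(\theta)$ be the maximum of $\langle\theta,\gamma\rangle$ over the exponents $\gamma$ of $F_{i;t}$. In the coordinates $\langle\theta,\alpha_j\rangle$, the maps $\eta_k$ are the max-plus form of $Y$-seed mutation. The formula $Y_{j;t}=y^{\mathbf c_{j;t}}\prod_iF_{i;t}^{\,b_{ij;t}}$ of [FZ, Prop. 3.13] therefore gives
$$\langle\eta_t\theta,\alpha_j\rangle=\langle\theta,\mathbf c_{j;t}\rangle+\sum_ib_{ij;t}\,h_i(\theta).$$
It suffices to show that $h_i=0$ on $\sigma_t-D$.

For generic $g\in\sigma_t$ and $d\in D$, the ray $g+sd$ leads into $D$. Every wall it crosses has an exponent $\gamma$ with $\langle g,\gamma\rangle=-s\langle d,\gamma\rangle<0$. By (S5), each exponent of $F_{i;t}$ is a sum of such $\gamma$. By continuity, these exponents are nonpositive on all of $\sigma_t$, and hence on $\sigma_t-D$. The constant term then gives $h_i=0$. ∎

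The next lemma links walls to sign classes.

**Lemma 3.4.** *Let $C$ be a sign class and $p,r\in C$. Suppose $\gamma\in\Sigma_r$ does not vanish identically on $C$. If $g\in\sigma_t\cap(p+\operatorname{int}D)$, then $\langle g,\gamma\rangle\geq0$.*

*Proof.* Let $L$ be the linear map that agrees with $\eta_t$ on $\sigma_t-D$. This set is a neighborhood of $p$. For small $w$, the difference $\eta_k(\theta+w)-\eta_k(\theta)$ depends only on $w$ and the sign of $\theta_k$. Since $p$ and $r$ have the same signs at every step,
$$\eta_t(r+w)=\eta_t(r)+Lw\quad\text{for small }w.\tag{2}$$

Choose a general $x\in W_\gamma$ so close to $r$ that (2) applies near $x$. We also require that, for each initial segment $s$ of $t$, every nonzero coordinate of $\eta_s(r)$ has the same sign in $\eta_s(x)$.

We claim that $\eta_s$ agrees with a single unimodular map $L_s$ both on $C$ and near $x$, and that $L_sx\in W_{L_s^\dagger\gamma}(B_s)$. Assume this for $s$, and let $k$ be the next index.

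If $(L_sx)_k=0$, then $L_s^\dagger\gamma$ is a multiple of $\alpha_k$, because $x$ is general. The $k$-th coordinate of $\eta_s$ then vanishes at $r$ but not on all of $C$, which is impossible. So $(L_sx)_k\ne0$. On $L_sC$, the $k$-th coordinate is either zero or of this same sign. Thus the piece of $\eta_k$ at $L_sx$ is valid on $L_sC$, and (S2) completes the induction.

By (2), $L_t=L$. Hence $L^\dagger\gamma\in Q^+$. Since $Lg\in D$, we get $\langle g,\gamma\rangle=\langle Lg,L^\dagger\gamma\rangle\geq0$. ∎

## 4. Density

Let $Z=Z(B)$ be the set of limits
$$\lim_{j\to\infty}\sum_{i=1}^na_{ij}\,g_{i;t_j}\qquad\text{with }a_{ij}\geq0\text{ and }a_{ij}\to0\text{ for every }i.$$
By (S3), mutation maps transport both $A$ and $Z$. Consider the hypothesis:

**(H)** Deleting any index from any $B_t$ gives a matrix whose chambers are dense.

The next lemma plays the role that reduction at a $\tau$-rigid object plays in representation theory [As].

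**Lemma 4.1.** *Assume (H). If $q\in A\setminus Z$, then $q\in\operatorname{int}A$, and the sign class of $q$ lies in $A$. In particular, $\partial A\subseteq Z$.*

*Proof.* Write $q=\lim_j\sum_ia_{ij}g_{i;t_j}$. After relabeling and passing to a subsequence, $a_{1j}\geq a>0$. Each chamber lies in an orthant, so the integer vectors $g_{1;t_j}$ are bounded. We may assume they are constant and, after changing the initial seed, equal to $\rho_1$.

Let $\mathcal T$ be the set of sequences avoiding the index 1, and let $\pi$ forget the first coordinate. For $t\in\mathcal T$, the map $\eta_t$ commutes with translation along $\rho_1$. The cones $\pi(\sigma_t)$ are the chambers of the matrix with index 1 deleted, so they are dense by (H). Let $K$ be the closure of $\bigcup_{t\in\mathcal T}\sigma_t$.

Every chamber $\sigma$ with ray $\rho_1$ is one of these $\sigma_t$. Indeed, choose $g\in\operatorname{int}\sigma$ with $\pi(g)\in\operatorname{int}\pi(\sigma_t)$. Then $g+N\rho_1$ is interior to both cones for large $N$. It follows that $q\in a\rho_1+K$.

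*First claim: $K$ is convex and $\rho_1\in\operatorname{int}K$.* Let $R$ be the interior of the convex hull of the $\sigma_t$, $t\in\mathcal T$. Suppose $\theta\in R$ and $\pi(\theta)\in\operatorname{int}\pi(\sigma_t)$. The ray $\theta+s\rho_1$ stays in $R$ and eventually lies in $\sigma_t$. By Lemma 3.2 it cannot cross the facet of $\sigma_t$ opposite $\rho_1$. So $\theta\in\sigma_t$, and therefore $K=\overline R$.

Now $\pi(K)$ is a dense convex cone, hence the whole space. Thus $N\rho_1\pm\rho_j\in K$ for large $N$ and all $j\neq1$. This proves the claim, and gives $q\in\operatorname{int}K$.

*Second claim: $K=\{p:\eta_t(p)_1\geq0\text{ for all }t\in\mathcal T\}$.* The inclusion $\subseteq$ holds because a chamber containing $\rho_1$ lies in $\{\theta_1\geq0\}$.

Conversely, let $p$ satisfy the inequalities. Choose $p'\in p+D$ arbitrarily close to $p$ with $\pi(p')\in\pi(\sigma_t)$ for some $t\in\mathcal T$. Both $p$ and $p'$ lie in $\sigma_t-D$, where $\eta_t$ is a linear map $L$ by Lemma 3.3. The functional $\theta\mapsto(L\theta)_1$ vanishes on a facet of $\sigma_t$, so it is proportional to an element of $Q^+$. It is positive on $\rho_1$, so it is nonnegative on $D$. Hence $(Lp')_1\geq(Lp)_1\geq0$. The other coordinates of $Lp'$ are nonnegative by the choice of $t$. So $p'\in\sigma_t$, and $p\in K$.

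The second claim shows that $K$ is a union of sign classes, and $K\subseteq A$. ∎

### Proof of Theorem D

We induct on $n$. By [FT, main theorem], the half-space types named in Theorem D do not remain mutation-finite after a nonzero row is adjoined. If we delete an index $k$ from $B_t$, every resulting block does admit such a row, namely row $k$. So all these blocks have dense chambers by induction, and **(H) holds**.

By the classification [FST1, FST2, FST3], $B$ is of finite or affine type, comes from a surface or weighted orbifold, or falls under one of the three cases below. Finite and affine types are covered by [RSp]. For surfaces and weighted orbifolds, the statement is the main theorem of [Y1, Y2].

**Type $X_7$.** The quiver consists of three triangles $0\to a_i\rightrightarrows b_i\to0$. Its kernel is spanned by
$$\kappa=2\alpha_0+\sum_i(\alpha_{a_i}+\alpha_{b_i}).$$
Either piece $L$ of $\eta_k$ satisfies $\mu_kB=LBL^T$. Since $B\kappa=0$, both pieces give the same vector $L^\dagger\kappa$, a primitive generator of $\ker\mu_kB$. Iterating, $\langle g_{i;t},\kappa\rangle$ is a coordinate of a primitive generator of $\ker B_t$. There are finitely many matrices $B_t$, so these numbers are bounded.

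Hence $\partial A\subseteq Z\subseteq\kappa^\perp$. Since $D\subseteq A$, the set $A$ is the half-space $\{\kappa\geq0\}$ or all of $V^*$. The latter is excluded by [Se].

**Type $X_6$.** Delete $b_3$ from $X_7$, and let $\bar\kappa$ be the restriction of $\kappa$. Each $\mathbf g$-vector of $\pm B$ is the projection of a $\mathbf g$-vector $g$ of $\pm X_7$ that shares a chamber with $\rho_{b_3}$. So $g_{b_3}\geq0$, and $\bar\kappa$ is bounded above on the $\mathbf g$-vectors of $\pm B$. This uses only the boundedness just shown, not the density statement for $X_7$.

Lemma 4.1 now gives $A\supseteq\{\bar\kappa\geq0\}$ and $A^-\supseteq\{\bar\kappa\le0\}$. The vertex $a_3$ is a leaf, so $-\rho_{a_3}$ is a $\mathbf g$-vector for one of $\pm B$. Thus the interiors of $A$ and $A^-$ meet. By (1), $A=A^-=V^*$.

**Extended affine types.** We show that $Z$ lies in a countable union of 2-dimensional subspaces. This suffices, because $n\geq4$: if $A\neq V^*$, a generic segment from $D$ to the complement of $A$ would avoid $Z$ but meet $\partial A$.

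First let $B$ be of type $D_4^{(1,1)}$ (the four-punctured sphere), $E_6^{(1,1)}$, $E_7^{(1,1)}$ or $E_8^{(1,1)}$. These classes are closed under $B\mapsto-B$. We quote the following facts about the associated tubular weighted projective line $\mathbb X$.

- Seeds correspond to tilting sheaves, and cluster variables to exceptional sheaves [BG; BKL, Thm. 8.8].
- The $\mathbf g$-vector of $M$ relative to the seed $T$ is $[T^0]-[T^1]$, for any triangle $T^1\to T^0\to M\to$ in the cluster category with $T^0,T^1\in\operatorname{add}T$ [DK].
- Indecomposable sheaves are semistable, and $\tau$ preserves slopes. Derived autoequivalences act on slopes by fractional linear maps, transitively on $\mathbb Q\cup\{\infty\}$. The Euler quadratic form $\chi$ is positive semidefinite with radical of rank 2 [LM].

Let $\theta\in Z$, and let $M_{ij}$ be the exceptional sheaves in a sequence defining $\theta$. Pass to a subsequence so that the $n$ sequences of slopes converge in $\mathbb{RP}^1$. Apply an autoequivalence sending some other rational slope to $\infty$. We may then assume all the slopes are bounded.

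By twisting, choose a tilting bundle $T$ whose summands have smaller slope than every $M_{ij}$. Serre duality gives $\operatorname{Ext}^1(T,M_{ij})=0$, so $M_{ij}$ corresponds to an $\operatorname{End}(T)$-module. Every module corresponds to an object $N\oplus N'[1]$ with $N,N'$ sheaves, and $\operatorname{coh}\mathbb X$ is hereditary. So $\operatorname{Ext}^2$ from $M_{ij}$ to any module vanishes, and $M_{ij}$ has projective dimension at most 1. Its $\mathbf g$-vector relative to $T$ is therefore its class $[M_{ij}]\in K_0(\mathbb X)$.

Since $\chi([M_{ij}])=1$ and $\sqrt\chi$ is a seminorm,
$$\chi\Big(\sum_ia_{ij}[M_{ij}]\Big)^{1/2}\le\sum_ia_{ij}\longrightarrow0 .$$
So, in the seed $T$, the point $\theta$ lies in the radical of $\chi$. There are countably many seeds, and each mutation map has finitely many linear pieces. This proves the assertion about $Z$.

The remaining types are $G_2^{(*,+)},G_2^{(*,*)},F_4^{(*,+)},F_4^{(*,*)}$. Each has an unfolding $\widetilde B$ of one of the four types just treated [FST2, §6; see also KG]. This means that $\widetilde B$ is indexed by $\bigsqcup I_i$, and that its $I_i\times I_j$ block has column sums $b_{ij}$ and entries weakly of the sign of $b_{ij}$. These properties persist when $\mu_k$ is matched with $\prod_{l\in I_k}\mu_l$.

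Define $\iota(\theta)_l=\theta_i/|I_i|$ for $l\in I_i$. The $I_i\times I_k$ block has row sums $-b_{ki}=b_{ik}|I_k|/|I_i|$. Hence $\iota$ intertwines $\eta_k$ with the composite mutation map. So $\iota(g_{i;t})$ is the average of the $\mathbf g$-vectors indexed by $I_i$ in the unfolded seed. Therefore $\iota(Z(B))\subseteq Z(\widetilde B)$, and $\iota$ is linear and injective. ∎

**Corollary 4.2.** *If $B$ is tame and indecomposable, then $A\cup A^-=V^*$, and every sign class lies in $A$ or in $A^-$.*

*Proof.* We may assume that $A$ is a half-space. Then $-D\not\subseteq A$, so by (1) and Theorem D, $A^-$ is the opposite half-space.

Write $A(B_t)=\{\kappa_t\geq0\}$ with $\kappa_t\in Q^\vee$ primitive, and let $\kappa$ be the vector for $B$. No $\kappa_t^\perp$ is a coordinate hyperplane, since chambers lie on both sides of each of those. So both unimodular pieces of $\eta_k$ carry the half-space for one seed onto the half-space for the next. Hence $\langle\eta_t\theta,\kappa_t\rangle=\langle\theta,\kappa\rangle$.

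In particular, $\langle g_{i;t},\kappa\rangle=\langle\rho_i,\kappa_t\rangle$. This takes finitely many values, because $\kappa_t$ depends only on $B_t$. Thus $Z\subseteq\kappa^\perp$. By Lemma 4.1, a sign class meeting $\{\kappa>0\}$ lies in $A$. Any other sign class lies in $A^-$. ∎

## 5. Proof of Theorem A

### The fans coincide when $B$ is tame

Let $C$ be a sign class and $r\in\operatorname{relint}C$. We claim that
$$\text{every }\gamma\in\Sigma_r\text{ vanishes on }C.\tag{3}$$
Sign classes of a block-diagonal matrix are products. So by (S4) we may assume that $B$ is indecomposable. By Corollary 4.2, after replacing $(B,C)$ by $(-B,-C)$ if necessary, we have $C\subseteq A$.

Suppose $\gamma\in\Sigma_r$ does not vanish on $C$, and let $p\in C$. Since $A$ is a convex cone containing $D$, it contains $p+\operatorname{int}D$. So there are points $g\in p+\operatorname{int}D$ that lie in chambers and are arbitrarily close to $p$. Lemma 3.4 gives $\langle g,\gamma\rangle\geq0$, and hence $\langle p,\gamma\rangle\geq0$.

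Thus $\gamma$ is nonnegative on $C$ and zero at the relative interior point $r$. It therefore vanishes on $C$, a contradiction. This proves (3).

By (3) and Lemma 3.1(2), each $W_\gamma$ meets every segment in $\operatorname{relint}C$ in an open and closed subset. So the set of ramparts is constant on $\operatorname{relint}C$, and $\overline C$ lies in a cone of $\operatorname{ScatFan}^T(B)$.

Thus $\mathcal F_{B^T}$ refines $\operatorname{ScatFan}^T(B)$. The reverse refinement is [R2, Thm. 4.10]. Two fans that refine each other have the same maximal cones, so they are equal.

### The fans differ when $B$ is not tame

After mutating, relabeling and possibly negating $B$, we have $b_{12}=b$ and $b_{21}=-c$, with $c\geq b>0$ and $bc>4$.

First work in the rank 2 diagram on the indices $1,2$. Put
$$I=\{\gamma\in\mathbb R_{>0}^2:c\gamma_1^2-bc\gamma_1\gamma_2+b\gamma_2^2<0\},\qquad S=\{-\omega(\cdot,\gamma):\gamma\in I\}.$$
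Outgoing walls are rays spanned by vectors $-\omega(\cdot,\gamma)$. So the exponents of the walls meeting the open sector $S$ form the set $\Gamma=\{\gamma\in I:W_\gamma\neq\emptyset\}$.

This set is nonempty. Conjugating $E_{\alpha_1}$ by the crossing of $\alpha_2^\perp$ gives $\sum_k\binom ckE_{\alpha_1+k\alpha_2}$. Consistency modulo $\hat y_1^2$ therefore forces walls with exponents $\alpha_1+k\alpha_2$ for $0\le k\le c$. This exponent lies in $I$ for $k=1$ if $b\geq2$, and for $k=2$ if $b=1$.

By (S2) and (S4), $\Gamma$ is stable under the reflections $\gamma_1\mapsto b\gamma_2-\gamma_1$ and $\gamma_2\mapsto c\gamma_1-\gamma_2$. Their product $M$ has determinant 1 and trace $bc-2>2$. So $M$ has no rational eigenvector, and $M\gamma+M^{-1}\gamma=(bc-2)\gamma$. Hence:

$(*)$ *Every element of $\Gamma$ is a positive combination of two non-proportional elements of $\Gamma$.*

Return to $B$, and let $\pi$ be the projection onto the first two coordinates. The chambers reached using only the indices $1,2$ all contain $\rho_3+\dots+\rho_n$. Let $R$ be the interior of their convex hull. Their projections include the positive and negative quadrants, so $\pi(R)=\mathbb R^2$.

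The set $\Omega=R\cap\pi^{-1}(S)$ is open and convex, and projects onto $S$. By Lemma 3.2 and (S4), the exponents of the walls meeting $\Omega$ are exactly the elements of $\Gamma$.

We show by induction on $t$ that $\eta_t$ is a linear map $L$ on $\Omega$, and that the exponents of the walls of $\mathfrak D(B_t)$ meeting $L\Omega$ form the set $L^\dagger\Gamma\subseteq Q^+$. Assume this for $t$. By $(*)$, no $\alpha_k$ lies in $L^\dagger\Gamma$, because $\alpha_k$ spans an extreme ray of the positive orthant. So $L\Omega$ misses every coordinate hyperplane. Then each $\eta_k$ is linear on $L\Omega$, and (S2) gives the next step.

It follows that $\Omega$ lies in one sign class, and so in the interior of one cone of $\mathcal F_{B^T}$. But $\Omega$ meets a wall, whereas the interior of a full-dimensional cone of $\operatorname{ScatFan}^T(B)$ meets none. ∎

## 6. Scattering terms and local rules

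A **joint** is a point $r$ such that $\Lambda=\{\gamma\in Q:\langle r,\gamma\rangle=0\}$ has rank 2 and $\omega|_\Lambda\neq0$. For primitive $\beta\in\Lambda\cap Q^+$, the subspace $\Lambda^\perp$ cuts $\beta^\perp$ into two halves. The *incoming* half contains $\omega(\cdot,\beta)$, and the other is *outgoing*. Let $f^{\rm in}_\beta$ and $f^{\rm out}_\beta$ be the formal limits of $f_x$ as a general $x$ tends to $r$ in these halves. They exist because each $W_\gamma$ is a finite union of rational polyhedral cones.

Consistency about $r$ equates the product of the incoming crossings, in angular order, with the product of the outgoing crossings in the opposite order. Such ordered factorizations are unique, degree by degree. So the incoming terms determine the outgoing ones. If at most one incoming term is nontrivial, nothing changes at $r$.

**Theorem 6.1.** *Let $B$ be tame, and let $r$ be a joint with at least two nontrivial incoming terms, in primitive directions $\beta_i$. These terms have the form $(1+\hat y^{\gamma_i})^{c_i}$. Put $\check\gamma_i=c_i\beta_i^\vee$ and $B'=(\omega(\check\gamma_i,\gamma_j))$. One of the following holds.*

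**(a)** *There are two terms, and $B'$ has type $A_2,B_2,G_2,A_1^{(1)}$ or $A_2^{(2)}$. The outgoing crossings are those of $\mathfrak D(B')$ under the substitution $\alpha_i\mapsto\gamma_i$, $\alpha_i^\vee\mapsto\check\gamma_i$.*

**(b)** *There are three terms, all $c_i=1$, and $\gamma_2=\gamma_1+\gamma_3$. The matrix $B'$ is acyclic of type $A_2^{(1)}$. With $z=\hat y^{\gamma_2}$, the nontrivial outgoing terms are*
$$1+\hat y^{\gamma_1}z^j\ \ (j\geq0),\qquad 1+\hat y^{\gamma_3}z^j\ \ (j\geq0),\qquad (1+z)^{-2}(1-z)^{-4}.$$

By (S4) we may assume that $B$ is indecomposable. The main step excludes all larger collisions.

**Lemma 6.2.** *Let $B$ be tame and $r$ a joint. Let $\beta_1,\dots,\beta_k$ be distinct primitive directions. Suppose that $P_i$ is a product of finitely many factors of $f^{\rm in}_{\beta_i}$, of degree $N_i\geq1$ in $\hat y^{\beta_i}$. For $i\neq j$ put*
$$n_{ij}=N_iN_j\,\big|\omega(\beta_i^\vee,\beta_j)\,\omega(\beta_j^\vee,\beta_i)\big|\in N_iN_j\,\mathbb Z_{>0}.$$
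*Then $n_{ij}\le4$. If $k\geq3$, then every $n_{ij}=1$.*

*Proof.* It suffices to treat $k=2$ and $k=3$. Assuming the conclusion fails, we construct a broken line contradicting (S5).

Order the directions so that $\omega(\beta_i,\beta_j)>0$ for $i<j$. Let $v_i$ be the positive multiple of $\beta_i$ with $v_i\otimes v_i=N_i\,\beta_i^\vee\otimes\beta_i$. Then $s_{ij}:=\omega(v_i,v_j)=\sqrt{n_{ij}}\geq1$ for $i<j$.

Identify $\Lambda_{\mathbb R}$ with a plane in $V^*$ by $\xi\mapsto\omega(\cdot,\xi)$. The incoming half of $\beta_i^\perp$ meets this plane in the ray through $v_i$. For $w$ in the plane, define
$$m_0=w,\qquad a_i=\omega(m_{i-1},v_i),\qquad m_i=m_{i-1}+a_iv_i.$$
We can choose $w$ so that
$$a_i>0\text{ for all }i,\qquad\omega(v_k,w)>0,\qquad\omega(m_k,w)>0.\tag{4}$$

If $k=2$ and $s_{12}>2$, choose $w$ with $\omega(w,v_1)=1$ and $\omega(w,v_2)=1-s_{12}$. Then $a_1=a_2=1$ and $\omega(m_2,w)=s_{12}-2$.

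If $k=3$, choose $w=-v_2$. Then $\omega(v_3,w)=s_{23}$, and
$$a_1=s_{12},\qquad a_2=s_{12}^2,\qquad a_3=s_{12}s_{13}+(s_{12}^2-1)s_{23},$$
$$\omega(m_3,w)=(s_{12}^2-1)(s_{23}^2-1)+s_{12}s_{13}s_{23}-1.$$
The last number is positive unless all $s_{ij}=1$.

Put $\lambda=1/\omega(m_k,w)$, $p_i=v_i/a_i$ for $i\le k$, and $p_{k+1}=\lambda w$. Then $\omega(m_i,p_i)=\omega(m_i,p_{i+1})=1$. Hence
$$p_{i+1}=p_i-\tau_im_i,\qquad\text{where }\tau_i=\omega(p_i,p_{i+1})>0\text{ by (4)}.$$

Now take $T$ large, and set
$$g=Tr+w,\qquad \tilde p_i=p_i+T(\lambda+\tau_i+\dots+\tau_k)\,r,\qquad \tilde p_{k+1}=\lambda g .$$
Consider the path that arrives at $\tilde p_1$ with velocity $-g$, and then runs from $\tilde p_i$ to $\tilde p_{i+1}$ with velocity $-(Tr+m_i)$.

For $i\le k$, the point $\tilde p_i$ lies in the incoming half of $\beta_i^\perp$, close to the ray through $r$. So the factors in $P_i$ are present throughout a neighborhood of $\tilde p_i$ in $\beta_i^\perp$. At $\tilde p_i$, the exponent $m$ (minus the velocity) changes by $N_i|\langle m,\beta_i^\vee\rangle|\,\omega(\cdot,\beta_i)$. This is the bend given by the top term of $P_i^{|\langle m,\beta_i^\vee\rangle|}$, which is allowed by positivity. The path ends on the ray through $g$.

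All crossings are transverse. So if we perturb $g$ and the endpoint, keep the same bending rule, and trace backward from the endpoint, we again get such a path. By Corollary 4.2, we can take $g$ rational and interior to a cone of $\Delta^+\cup\Delta^-$, with a generic endpoint in the same cone. Scaling $g$ to be integral gives a broken line that bends. This contradicts (S5), applied to $B$ or antipodally to $-B$. ∎

### The outgoing terms in cases (a) and (b)

Suppose we take a single factor $(1+\hat y^{\gamma_i})^{c_i}$ in each of two or more incoming directions. Then $n_{ij}=|b'_{ij}b'_{ji}|$. With two directions, Lemma 6.2 gives the incoming data of (a).

With three or more directions, all $N_i=1$ and all off-diagonal entries of $B'$ are $\pm1$. The numbers $\omega(\gamma_i,\gamma_j)$ for $i<j$ are then equal. So the middle vector of each triple is the sum of the other two. This excludes four directions and gives the incoming data of (b).

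In both cases, $\alpha_i\mapsto\gamma_i$ preserves $\omega$ up to a positive scalar. It therefore induces a Lie algebra map carrying the initial crossings of $\mathfrak D(B')$ to the incoming crossings. (This is the change-of-lattice trick of [GHKK, App. C].) The consistency relation of $\mathfrak D(B')$ then gives the outgoing terms. In case (a), they are positive powers of the first three series in Theorem B, by [RS, Thm. 2.4] and the finite-type case [R3].

In case (b), put $\delta=\alpha_1+\alpha_2+\alpha_3$. By [RS, Thms. 2.4–2.5], $\mathfrak D(B')$ has one wall normal to each of
$$\alpha_2,\quad\alpha_1+\alpha_3,\quad\delta,\quad\text{and}\quad\alpha+j\delta\ \ \big(j\geq0,\ \alpha\in\{\alpha_1,\ \alpha_1+\alpha_2,\ \alpha_3,\ \alpha_2+\alpha_3\}\big).$$
The wall normal to $\gamma$ contains $-\omega(\cdot,\gamma)$ in its relative interior. Its term is $1+\hat y^\gamma$, except that the term for $\delta$ is $(1-\hat y^\delta)^{-2}$.

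Take a slightly perturbed circle in the plane of all vectors $\omega(\cdot,\xi)$. It crosses the three initial walls on the incoming side, and every wall once on the outgoing side. The vectors $\alpha_2$, $\alpha_1+\alpha_3$ and $\delta$ map to $\gamma_2$, $\gamma_2$ and $2\gamma_2$, and likewise for coroots. Together they contribute
$$(1+z)^2(1-z^2)^{-4}=(1+z)^{-2}(1-z)^{-4}.$$
The remaining walls give the other terms in (b).

### Proof of Theorems B and 6.1

Call a series *listed* if it is 1 or has the form in Theorem B. We have $(1-z)^{-1}=\prod_{j\geq0}(1+z^{2^j})$. So a listed series with more than one factor begins
$$(1+z)^{ec}(1+z^2)^{2c},\qquad e\in\{1,2,3\},\ c\geq1.$$
These two factors have total degree at least 5 in $z$, and they determine the series. It therefore suffices to prove, by induction on $\ell$, that every $f_x$ agrees with a listed series through degree $\ell$. The case $\ell=0$ is trivial.

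Let $x\in\beta^\perp$ be general. If $\beta=\alpha_i$, then $f_x=1+\hat y_i$ by (S4). Otherwise consider the ray $x+s\,\omega(\cdot,\beta)$, $s\geq0$. All walls in $\beta^\perp$ are outgoing, so for large $s$ the ray lies on none of degree at most $\ell$. As $s$ decreases to 0, the truncated term changes at finitely many non-general points.

Each such point is a joint. Indeed, a rational vector $\gamma$ orthogonal to it with $\omega(\gamma,\beta)=0$ is also orthogonal to $x$, so it is a multiple of $\beta$. At the joint, the term passes from $f_\beta^{\rm in}$ to $f_\beta^{\rm out}$.

Suppose $f_\beta^{\rm in}$ is listed through degree $\ell$. Keep its factors with exponents of degree at most $\ell$. In the other incoming terms, keep those of degree less than $\ell$. Discarding the rest does not affect $f_\beta^{\rm out}$ through degree $\ell$, because elements of degree $\ell$ are central in the truncation. By induction, each retained product is a truncation of a listed series.

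If at most one direction retains a factor, the term does not change. Otherwise Lemma 6.2 gives $N_i\le4$, so each of these directions retains a single factor. We are then in case (a) or (b), whose outgoing terms are listed. This completes the induction.

Finally, the incoming terms at a joint are limits of listed series, so they are listed. If at least two are nontrivial, Lemma 6.2 shows that each has a single factor. The computation above then gives Theorem 6.1. The induction also shows that these rules generate the whole diagram from its initial walls, which completes Theorem B. ∎

## 7. Proof of Theorem C

The torus with one boundary component and one marked point has the tame exchange matrix
$$B=\begin{pmatrix}0&2&-1&-1\\-2&0&1&1\\1&-1&0&1\\1&-1&-1&0\end{pmatrix}.$$
Put $\gamma=\alpha_1+\alpha_2+\alpha_4$ and $\beta=\gamma+\alpha_3$. The point $r=(-\sqrt2,\ \sqrt2-1,\ 0,\ 1)$ is a joint, with $\Lambda=\mathbb Z\alpha_3+\mathbb Z\gamma$ and $\omega(\alpha_3,\gamma)=1$. It has three nontrivial incoming terms:

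- The initial wall $\alpha_3^\perp$ contains $r$.
- For $\theta$ near $r$, mutate at 4 and then at 1. The mutated coordinates have signs $+,-$, and the second coordinate becomes $\theta_1+\theta_2+\theta_4$. By (S2), $\gamma^\perp$ carries $1+\hat y^\gamma$ near $r$.
- Since $\omega(\cdot,\beta)=(0,0,1,-1)$, the incoming half of $\beta^\perp$ has $\theta_3>0$. For such $\theta$ near $r$, mutate at 3, 1, 2 in turn. The mutated coordinates have signs $+,-,-$, and the fourth coordinate becomes $\theta_1+\theta_2+\theta_3+\theta_4$. So this half carries $1+z$ near $r$, where $z=\hat y^\beta$.

By Theorem 6.1(b), $f_\beta^{\rm out}=(1+z)^{-2}(1-z)^{-4}$. At general points of the outgoing half close to $r$, the term $f_x$ has the same first two factors. By Theorem B, it equals this series.

Thus $\beta^\perp$ carries two different nontrivial terms. The terms $f_x$ are invariants of the equivalence class, so no equivalent diagram has at most one wall in $\beta^\perp$. ∎
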